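\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}

\title[The Hilbert-Speiser and Leopoldt properties in prime degree]
{The Hilbert-Speiser and Leopoldt properties \\ in prime degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $K$ be a number field over which every tame
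cyclic extension of degree $p$ has a normal integral basis. Byott,
Carter, Greither and Johnston proved that, for many such $K$ (including
all that are Galois over $\Q$), the module $\tr_{L/K}(\OO_L)^{-1}\OO_L$
is free over the associated order for every cyclic extension $L/K$ of
degree $p$, tame or wild. We give a short proof of their theorem. Apart
from textbook facts, it uses only McCulloh's description of the classes
realised by tame extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $L/K$ be a Galois extension of number fields
whose group $G=C_p$ has order $p$. We write
\[
\A_{L/K}=\{c\in K[G] : c(\OO_L)\subseteq\OO_L\},
\qquad
X_{L/K}=\tr_{L/K}(\OO_L)^{-1}\OO_L
\]
for the associated order and the adjusted ring of integers. For a tame
(that is, at most tamely ramified) extension these are just $\OO_K[G]$
and $\OO_L$. The following terminology is that of \cite{bcgj}.

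\begin{definition}
The field $K$ is \emph{Hilbert-Speiser of type $C_p$} if $X_{L/K}$ is
free over $\A_{L/K}$ for all tame $C_p$-Galois extensions $L/K$. It
satisfies the \emph{modified Leopoldt condition of type $C_p$} if the
same is true with the word ``tame'' omitted. The assertion that the first
property of $K$ implies the second is denoted by mHS-L$(K,C_p)$.
\end{definition}

Byott, Carter, Greither and Johnston \cite{bcgj} showed that
mHS-L$(K,C_p)$ can fail, but that it holds under any one of four
hypotheses. Their proof starts from McCulloh's theorem on tame extensions
\cite{mcculloh} and needs five further results: Miyata's theorem on the
classes of wild extensions \cite{miyata}, the continued fraction
criterion for local freeness \cite{bf,bbf}, the ramification bounds of
Greither and Johnston \cite{gh} and of Herreng \cite{herreng}, and, for
$p=2$, a theorem of Carter \cite{carter}. We shall assume none of these
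five. In their place we prove two propositions directly.

\begin{proposition}\label{free}
Let $K$ be Hilbert-Speiser of type $C_p$ and let $L/K$ be a $C_p$-Galois
extension. Suppose that, at each wildly ramified prime, the least
non-negative residue modulo $p$ of the ramification number is either $0$
or a divisor of $p-1$. Then $X_{L/K}$ is free over $\A_{L/K}$.
\end{proposition}

\begin{proposition}\label{bounds}
Let $K$ be Hilbert-Speiser of type $C_p$, where $p\geq5$. Write $e_\pp$
for the absolute ramification index of a prime $\pp$ of $K$.
\begin{enumerate}
\item If $K$ is totally real, then $e_\pp\leq2$ for every $\pp\mid p$.
\item If $K$ is totally imaginary, then $e_\pp\leq2$ for some $\pp\mid p$.
\end{enumerate}
\end{proposition}

Together they yield the main theorem of \cite{bcgj} in a few lines.

\begin{theorem}[{\cite[Theorem 1.10]{bcgj}}]\label{main}
For a prime $p$ and a number field $K$, the statement mHS-L$(K,C_p)$ is
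true in each of the following cases:
\begin{enumerate}
\item $p\leq3$;
\item $p$ is unramified in $K$;
\item $K$ is totally real;
\item $K$ is totally imaginary and Galois over $\Q$.
\end{enumerate}
In particular, it is true whenever $K/\Q$ is Galois.
\end{theorem}

There are two main simplifications. The first replaces Miyata's theorem.
Let $\Theta$ be the integral Stickelberger element defined in
\S\ref{realisable}. Over a Hilbert-Speiser field, $\Theta$ kills the class
of $X_{L/K}$, so raising this class to the power $1+\Theta$ does not
change it. But the $(1+\Theta)$th power of a resolvend has coefficients in
the base field. The global resolvend therefore contributes only a
principal id\`ele, and what remains can be computed one prime at a time.
The second concerns totally real fields. The proof in \cite{gh} builds
auxiliary orders and Milnor squares, and distinguishes three cases in
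order to control roots of unity. We apply the $p$-adic logarithm, which
kills the roots of unity.

\begin{remark}
Several ingredients are borrowed. Resolvends and their Stickelberger
factorisation (Case 2 of Lemma \ref{local}) come from the tame theory; see
\cite{mcculloh87}. The local freeness in Lemma \ref{local} is a special
case of \cite{bf,bbf}, and the use of the basis $(\sigma-1)^i(a)$ goes
back to those papers. The order $B$ in its proof is modelled on the
Tate-Oort orders \cite{to}. Proposition \ref{bounds}(a) is part of
\cite[Theorem 1.1]{gh}, and our test element $x$ is essentially the one
whose truncated exponential is used there. The proof of Proposition
\ref{bounds}(b) is the counting argument of \cite{grrs} and
\cite{herreng}, written out in the form that we need.
\end{remark}

\section{Realisable Classes and Resolvends}\label{realisable}

Fix a generator $\sigma$ of $G$. Let $\Delta=\mathrm{Aut}(G)$, and for
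$p\nmid i$ define $\delta_i\in\Delta$ by $\delta_i(\sigma)=\sigma^i$. The
Stickelberger element and ideal are
\[
\Theta=\sum_{i=1}^{p-1}i\,\delta_i^{-1},
\qquad
\J=\Z[\Delta]\cap\frac{\Theta}{p}\,\Z[\Delta].
\]
We have $\delta_k\Theta\equiv k\Theta$, and hence
$\Theta^2\equiv-\Theta$, modulo $p\Z[\Delta]$. Thus $\J$ contains $\Theta$
as well as
\[
\alpha=(1+\Theta)\frac{\Theta}{p}
\qquad\text{and, for odd $p$,}\qquad
\beta=(2-\delta_2)\frac{\Theta}{p}=\sum_{p/2<k<p}\delta_k^{-1}.
\]

For a commutative ring $R$, let $U(R)$ be the group of units of $R[G]$
with augmentation $1$. It is a $\Z[\Delta]$-module, and we write the action
exponentially. Throughout, $\pp$ is a finite prime of $K$, a subscript
$\pp$ denotes completion, and $\OO_\pp$ is the valuation ring of $K_\pp$.
Let $I$ be the restricted product of the groups $U(K_\pp)$ with respect to
the subgroups $U(\OO_\pp)$, and put
\[
P=U(K)\prod_\pp U(\OO_\pp)\subseteq I.
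\]
Since $R[G]^\times=R^\times\times U(R)$, the id\`elic description of the
locally free class group \cite[\S49]{cr} identifies the $\Delta$-module
$I/P$ with the kernel $\Cl'(\OO_K[G])$ of the augmentation map
$\Cl(\OO_K[G])\to\Cl(\OO_K)$.

\begin{theorem}[{McCulloh \cite[Theorem, p.~103]{mcculloh}}]\label{mcc}
The classes of the rings of integers of the tame $G$-Galois extensions of
$K$ form the subgroup $\Cl'(\OO_K[G])^{\J}$. In particular, if $K$ is
Hilbert-Speiser of type $C_p$, then $y^\gamma\in P$ for all $y\in I$ and
$\gamma\in\J$.
\end{theorem}

Now let $L/K$ be any $G$-Galois extension, let $M$ be $K$ or $K_\pp$, and
put $N=L\otimes_KM$. The \emph{resolvend} of $a\in N$ is the element
\[
r(a)=\sum_{g\in G}g(a)\,g^{-1}
\]
of the commutative ring $N[G]$. Its augmentation is $\tr(a)$, and
$r(c(a))=c\,r(a)$ for $c\in M[G]$. Multiplication by $r(a)$ on $N[G]$ has
determinant $\pm\det(gh(a))_{g,h}$, whose square is the discriminant of
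the conjugates of $a$. So if $a$ is a normal basis generator of trace $1$,
then $r(a)\in U(N)$, and we put
\[
\rho(a)=r(a)^{1+\Theta}.
\]
Applying $\sigma$ to the coefficients of $r(a)$ multiplies $r(a)$ by the
group element $\sigma$. It therefore multiplies $\rho(a)$ by
$\sigma^{1+\Theta}=\sigma^p=1$. We conclude that
\begin{equation}\label{rho}
\rho(a)\in U(M),
\qquad
\rho(c(a))=c^{1+\Theta}\rho(a)\quad\text{for } c\in U(M).
\end{equation}

\section{Local Generators for $C_p$-Galois Extensions}

In this section $M=K_\pp$ and $N=L\otimes_KM$. We abbreviate $\A_{L/K}$
and $X_{L/K}$ to $\A$ and $X$. As $X_\pp$ is a scalar multiple of $\OO_N$,
the order $\A_\pp$ consists of the elements of $M[G]$ that map $X_\pp$
into itself. Hence, if $X_\pp=\Lambda a$ for some order $\Lambda$ in
$M[G]$, then $\Lambda=\A_\pp$.

Suppose for the moment that $\pp$ ramifies in $L$. Let $v$ be the
valuation on an algebraic closure of $N$ with $v(M^\times)=\Z$, and put
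$e=v(p)$. The ramification number $t$ is given by
$v(\sigma(\Pi)/\Pi-1)=t/p$, where $\Pi$ is a uniformiser of $N$. It is $0$
exactly when $N/M$ is tame. We use two standard facts, for which see
\cite[Chapter II, (3.5) and Chapter III, (2.3)]{fv}:
\begin{itemize}
\item we have $t\leq pe/(p-1)$;
\item if $p\mid t$ (in particular, if $t=0$), then $M$ contains the $p$th
roots of unity and $\Pi$ can be chosen with $\Pi^p\in M$.
\end{itemize}

\begin{lemma}\label{local}
Suppose that $\pp$ is unramified in $L$, or that the least non-negative
residue of $t$ modulo $p$ is $0$ or divides $p-1$. Then $X_\pp=\A_\pp a$
for an element $a$ of trace $1$ such that
\begin{enumerate}
\item $\rho(a)\in U(M)^\alpha$ if $\pp$ is ramified and $p\mid t$;
\item $\rho(a)\in\A_\pp^\times$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $\pp$ is unramified.} By Noether's theorem,
$X_\pp=\OO_N=\OO_M[G]a$ for some $a$. Its trace is a unit, so we may take
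it to be $1$. The conjugates of $a$ have unit discriminant, so
$r(a)\in U(\OO_N)$. Hence $\rho(a)\in U(\OO_N)\cap U(M)=U(\OO_M)$.

\smallskip
\emph{Case 2: $p\mid t$.} Choose $\Pi$ with $\Pi^p\in M$, and define
characters $\chi_0,\dots,\chi_{p-1}$ of $G$ by $g(\Pi^j)=\chi_j(g)\Pi^j$.
We have $\OO_N=\bigoplus_j\OO_M\Pi^j$ and $\tr(\OO_N)=p\OO_M$. So
\[
a=p^{-1}(1+\Pi+\dots+\Pi^{p-1})
\]
has trace $1$ and generates $X_\pp$ over the maximal order of $M[G]$.
Moreover $\chi_j(r(a))=\Pi^j$. Define $w\in U(N)$ by $\chi_1(w)=\Pi$ and
$\chi_j(w)=1$ for $j\neq1$. Then $\chi_j(\delta_i^{-1}w)$ is $\Pi$ if
$j=i$ and is $1$ otherwise, so that $r(a)=w^\Theta$. Therefore
$\rho(a)=(w^p)^\alpha$, and $w^p\in U(M)$.

\smallskip
\emph{Case 3: $t=qp+s$ with $s>0$ and $s\mid p-1$.} Put
\[
\tau=\frac tp=q+\frac sp,
\qquad
\mu=q+\frac{s}{p-1},
\qquad
m=(p-1)\mu\in\Z.
\]
For $0\leq j\leq p-1$ the number $j\mu$ lies in $\frac{s}{p-1}\Z$, which
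contains $\Z$, and $0\leq j\mu-j\tau<\frac{s}{p-1}$. Hence
\begin{equation}\label{ceil}
\lceil j\tau\rceil=\lceil j\mu\rceil\qquad(0\leq j\leq p-1).
\end{equation}
Since $(p-1)\tau\leq e$, the case $j=p-1$ gives $m\leq e$. Thus
$\tau<\mu\leq e/(p-1)$.

Let $D=\sigma-1$ and define
\[
B=\Bigl\{\,\sum_{i=0}^{p-1}c_iD^i\in N[G] : v(c_i)\geq-i\mu
\text{ for all } i\Bigr\},
\qquad
\Lambda=B\cap M[G].
\]
Because $(1+D)^p=1$, the element $D^p$ is a $\Z$-linear combination of
$pD,\dots,pD^{p-1}$. As $v(p)\geq(p-1)\mu$, induction on $n$ shows that
$cD^n\in B$ whenever $n\geq0$ and $c\in N$ satisfies $v(c)\geq-n\mu$. So
$B$ is an $\OO_N$-order and $\Lambda$ is an $\OO_M$-order. Both contain
$G$, and both are $\Delta$-stable since $\delta_k(D)\in D\,\Z[G]$.

We next find the generator. For $0<j<p$ we have
$v(D(\Pi^j))=v(\Pi^j)+\tau$. Expanding $b\in N^\times$ in the basis
$1,\Pi,\dots,\Pi^{p-1}$, we see that $v(D(b))=v(b)+\tau$ whenever
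$v(b)\notin\Z$. Choose $a\in N$ with $v(a)=-(p-1)\tau$. Then $v(pa)>0$ and
\begin{equation}\label{vals}
v(D^i(a))=-(p-1-i)\tau\qquad(0\leq i\leq p-1).
\end{equation}
Since $\sum_{g}g\equiv D^{p-1}$ modulo $p\Z[G]$, the trace of $a$ is a
unit, and we may take it to be $1$. The valuations \eqref{vals} are
distinct modulo $\Z$. So the $D^i(a)$ form a basis of $N$ over $M$, and
for $c_i\in M$ we have
\[
v\Bigl(\sum_ic_iD^i(a)\Bigr)\geq-m
\iff
v(c_i)+m\geq(p-1-i)\tau\ \text{ for all } i.
\]
By \eqref{ceil} we may replace $\tau$ by $\mu$ on the right, and the
condition becomes $v(c_i)\geq-i\mu$. Thus $\pp^{-m}\OO_N=\Lambda a$. The
augmentation maps $\Lambda$ onto $\OO_M$, so taking traces gives
$\tr(\OO_N)=\pp^m\OO_M$. Therefore $X_\pp=\Lambda a$ and $\Lambda=\A_\pp$.

It remains to examine $r(a)$. In $\Z[S,T]$ we have
\[
\sum_{i=0}^{p-1}S^{p-1-i}T^i\equiv(S-T)^{p-1}
\equiv\sum_{i=0}^{p-1}(S-1)^{p-1-i}(T-1)^i\pmod p.
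\]
Apply the additive map $S^jT^i\mapsto\sigma^j(a)\sigma^i$. As $v(pa)>0$,
we obtain
\[
\sigma^{-1}r(a)\equiv\sum_{i=0}^{p-1}D^{p-1-i}(a)\,D^i\pmod{\OO_N[G]}.
\]
The left side has augmentation $1$. By \eqref{vals}, it therefore has the
form $1+\sum_{i=1}^{p-1}c_iD^i$ with $v(c_i)\geq-i\tau$. This element lies
in $B$. All its character values are units, because
$v(\chi(D))\geq e/(p-1)>\tau$ for every character $\chi$ of $G$. So
multiplication by it on $B$ has unit determinant, and $r(a)\in B^\times$.
Hence $\rho(a)\in B^\times\cap M[G]^\times=\A_\pp^\times$.
\end{proof}

\section{Global Freeness and the Proof of Proposition \ref{free}}

\begin{proof}[Proof of Proposition \ref{free}]
Let $a$ be a normal basis generator of $L/K$ of trace $1$. For each $\pp$,
let $a_\pp$ be the generator given by Lemma \ref{local}, and write
$a_\pp=c_\pp(a)$ with $c_\pp\in U(K_\pp)$. For almost all $\pp$, both $a$
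and $a_\pp$ generate $\OO_{L,\pp}$ over $\OO_\pp[G]$, so $c=(c_\pp)_\pp$
belongs to $I$. The lemma shows that $(\rho(a_\pp))_\pp=y^\alpha u$ with
$y\in I$ and $u\in\prod_\pp\A_\pp^\times$. By \eqref{rho} we have
$c^{1+\Theta}\rho(a)=y^\alpha u$, that is,
\[
c=c^{-\Theta}\cdot y^\alpha\cdot\rho(a)^{-1}\cdot u.
\]
The first two factors lie in $P$ by Theorem \ref{mcc}, and the third lies
in $U(K)$. Hence there is an element $b\in U(K)$ with
$c_\pp\in b\,\A_\pp^\times$ for all $\pp$. Then
$X_\pp=\A_\pp\,c_\pp(a)=\A_\pp\,b(a)$ for all $\pp$, and so $b(a)$ is a
free generator of $X$ over $\A$.
\end{proof}

\section{Ramification Bounds and the Proof of Proposition \ref{bounds}}

Let $p\geq5$ and let $K$ be Hilbert-Speiser of type $C_p$. Let $\zeta$ be a
primitive $p$th root of unity, and put
\[
E=K\otimes_\Q\Q(\zeta),
\qquad
R_\pp=\OO_\pp\otimes_\Z\Z[\zeta]\subseteq E_\pp.
\]
The algebra $E$ is a product of number fields, and we denote its maximal
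order by $\OO_E$. Let $\Delta$ act through the second tensor factor, with
$\delta_k(\zeta)=\zeta^k$. The map $\sigma\mapsto\zeta$ identifies the
$\Delta$-modules $U(K)$ and $U(K_\pp)$ with $E^\times$ and $E_\pp^\times$.
It sends $U(\OO_\pp)$ into the group of units of $R_\pp$ congruent to $1$
modulo $\zeta-1$.

Suppose we are given units $y_\pp\in\OO_{E,\pp}^\times$ for $\pp\mid p$.
Set $y_\pp=1$ for the other primes and apply Theorem \ref{mcc} with
$\gamma=\beta$. We obtain $\eta\in E^\times$ such that, for all $\pp$,
\begin{equation}\label{units}
y_\pp^{\beta}=\eta\,u_\pp
\qquad\text{with}\qquad
u_\pp\in R_\pp^\times\cap\bigl(1+(\zeta-1)R_\pp\bigr).
\end{equation}
In particular $\eta$ is a unit at every prime, so $\eta\in\OO_E^\times$.

\begin{proof}[Proof of Proposition \ref{bounds}]
(a) Suppose that $e=e_\pp\geq3$ for some $\pp\mid p$. Let $\pi$ be a
uniformiser of $K_\pp$, and put
\[
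x=\pi^{-1}\otimes\frac{p}{\zeta-1}
=\pi^{-1}\otimes\sum_{i=1}^{p-1}i\,\zeta^i\ \in E_\pp.
\]
The second expression shows that $x$ has order $p$ in the additive group
$E_\pp/R_\pp$, and that $\delta_k^{-1}x\equiv kx$ modulo $R_\pp$. The first
shows that in each field factor of $E_\pp$, with $v(\pi)=1$, we have
\[
v(x)=e-1-\frac{e}{p-1}>\frac{e}{p-1},
\]
where we have used $e\geq3$ and $p\geq5$. So $\exp(x)$ converges to a
principal unit with logarithm $x$. Apply \eqref{units} with
$y_\pp=\exp(x)$ and all other components equal to $1$.

As $K$ is totally real, every homomorphism $E\to\mathbb{C}$ turns
$\delta_{-1}$ into complex conjugation. All complex images of the unit
$\eta^{1-\delta_{-1}}$ therefore have absolute value $1$, and it has finite
order by Kronecker's theorem. Raising \eqref{units} to the power
$1-\delta_{-1}$ and taking $p$-adic logarithms, we find that
\[
(1-\delta_{-1})\beta x=(1-\delta_{-1})\log u_\pp.
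\]
The right side lies in $R_\pp$, because $(\zeta-1)^n/n\in\Z_p[\zeta]$ for
all $n\geq1$. Modulo $R_\pp$, the left side is $x$ multiplied by
\[
2\sum_{p/2<k<p}k=\frac{(p-1)(3p-1)}{4}.
\]
This integer is prime to $p$, which is a contradiction.

(b) Let $n=[K:\Q]$ and $V=(\OO_K/p\OO_K)^\times$. Given $b\in\OO_K$ prime
to $p$, apply \eqref{units} with $y_\pp=b\otimes1$ for all $\pp\mid p$, and
take the product of the $\Delta$-conjugates of each side. Since
$R_\pp/(\zeta-1)R_\pp=\OO_\pp/p\OO_\pp$, this gives
\[
b^{(p-1)^2/2}\equiv\mathrm{N}_{E/K}(\eta)\pmod{p\OO_K}.
\]
Thus the image of $\OO_K^\times$ in $V$ has index prime to $p$, and so
contains $V[p]=\{w\in V:w^p=1\}$. By Dirichlet's unit theorem,
$\OO_K^\times$ is generated by $n/2$ elements. Hence $|V[p]|\leq p^{n/2}$.

On the other hand, $(1+z)^p=1+z^p$ in $\OO_K/p\OO_K$, so $|V[p]|$ is the
number of solutions of $z^p=0$ in this ring. Writing $f_\pp$ for the
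residue degree, we obtain
\[
\sum_{\pp\mid p}f_\pp\bigl(e_\pp-\lceil e_\pp/p\rceil\bigr)
\leq\frac n2=\sum_{\pp\mid p}f_\pp\,\frac{e_\pp}{2}.
\]
Some $\pp\mid p$ therefore satisfies
$e_\pp/2\leq\lceil e_\pp/p\rceil\leq(e_\pp+4)/5$, and then $e_\pp\leq2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be Hilbert-Speiser of type $C_p$. We check that every $C_p$-Galois
extension $L/K$ satisfies the hypothesis of Proposition \ref{free}. If
$p\leq3$, this is so because each of $1,\dots,p-1$ divides $p-1$.

Let $p\geq5$. Then $e_\pp\leq2$ for all $\pp\mid p$. This is clear in case
(b), and is Proposition \ref{bounds}(a) in case (c). In case (d) it follows
from Proposition \ref{bounds}(b), since the $e_\pp$ are all equal. At a
wildly ramified prime we therefore have $1\leq t\leq2p/(p-1)<3$. So $t$ is
$1$ or $2$, and divides $p-1$.

The last assertion of the theorem holds because a Galois extension of $\Q$
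is either totally real or totally imaginary.
\end{proof}

\end{document}
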